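\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\title[Completeness of the Bethe ansatz for the Ruijsenaars model]
{Completeness of the nested Bethe ansatz for the elliptic Ruijsenaars model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nested Bethe ansatz for the elliptic $N$-body Ruijsenaars operators with integer coupling constant is shown to be complete, for every $N$ and every step of infinite order on the elliptic curve. For generic joint eigenvalues the Bethe equations have exactly $N!$ solutions, and the Bethe vectors are a basis of the joint eigenfunctions over the periodic functions. For all other eigenvalues a basis is given by limits of Bethe vectors and their derivatives along a spectral variety. This variety is irreducible, and its coordinate ring is the centralizer of the Ruijsenaars operators. In particular the model is algebraically integrable.
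\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find all joint eigenfunctions of the elliptic Ruijsenaars operators $M_1,\dots,M_N$ \cite{Ru} when the coupling constant is a positive integer. Using the realization of $M_1$ as a transfer matrix \cite{FV97}, Billey \cite{Bi} attached to each solution of the nested Bethe equations a function which satisfies the eigenvalue equation for $M_1$ (see also \cite{HSY}). This leaves open whether the Bethe equations have solutions, whether the function is nonzero, whether it diagonalizes the other $M_n$, and whether all eigenfunctions arise in this way. For $N=2$, generic completeness and algebraic integrability were proved by Felder and Varchenko \cite{FV96,FV98}; see also \cite{KZ}. To our knowledge neither was known for $N\ge3$.

We prove both for all $N$, and we do not restrict ourselves to generic eigenvalues. The Bloch eigenfunctions are parametrized by a variety $X$ which is finite and flat of degree $N!$ over the space of eigenvalues. For \emph{every} eigenvalue, these functions and their derivatives along the fibre give a basis of the meromorphic solutions (Theorem~\ref{T1}). The variety $X$ is irreducible, and $\C[X]$ is the ring of difference operators commuting with the $M_n$ (Theorem~\ref{T2}). The Bethe vectors never vanish. They fill a dense open subset of $X$, on which all the eigenvalues are given by an explicit formula (Theorem~\ref{T3}).

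For the elliptic Calogero operator, Bethe eigenfunctions were constructed in \cite{FV95} and algebraic integrability was proved in \cite{BEG,CEO}. The paper \cite{CEO} also treats two difference systems of rank two, and raises the question of a general difference version. The trigonometric Ruijsenaars model is algebraically integrable by \cite{ES,Ch}. For general coupling constant, elliptic eigenfunctions are known as series, convergent for small nome \cite{LNS} or formal \cite{Ko}.

The paper is organized as follows. Section~\ref{s2} bounds the number of solutions and introduces Bloch functions. In section~\ref{s3} we show that the Bethe vectors are nonzero and that the Bethe equations have solutions. Section~\ref{s4} contains the key step: there is a fixed point at which no Bloch eigenfunction vanishes. The spectral variety is studied in section~\ref{s5}, and it is compared with the Bethe equations in section~\ref{s6}.

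\section{The Ruijsenaars operators}\label{s2}

We fix $N\ge2$, $\ell\ge1$ and $\tau$ with $\mathrm{Im}\,\tau>0$, and we put $\Omega=\Z+\tau\Z$, $\EE=\C/\Omega$. Jacobi's odd theta function has simple zeros at the points of $\Omega$ and satisfies
\[
\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-\e^{-\pi\ii(2z+\tau)}\theta(z).
\]
Our only assumption on the step $\gamma$ is that
\begin{equation}\label{gen}
k\gamma\notin\Omega\qquad\text{for all integers }k\ge1 .
\end{equation}
Let $\omega_1,\dots,\omega_N$ be the standard basis of $\C^N$. We write $\omega_I=\sum_{i\in I}\omega_i$, $\omega=\omega_1+\dots+\omega_N$ and $\lambda_{ij}=\lambda_i-\lambda_j$. We put $\Gamma^\mu f(\lambda)=f(\lambda-\gamma\mu)$, $\Gamma_i=\Gamma^{\omega_i}$ and $\Gamma_I=\Gamma^{\omega_I}$. The operators
\[
M_n=\sum_{|I|=n}A_I\,\Gamma_I,\qquad
A_I=\prod_{i\in I,\ j\notin I}\frac{\theta(\lambda_{ij}+\ell\gamma)}{\theta(\lambda_{ij})},\qquad n=1,\dots,N,
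\]
commute with each other \cite{Ru} and with the permutations of the $\lambda_i$. We study the system
\begin{equation}\label{sys}
M_n\psi=E_n\psi,\qquad n=1,\dots,N .
\end{equation}
Since $M_N$ is invertible, we take $E\in\BB=\C^{N-1}\times\C^*$. We also set $E_0=1$.

\subsection{The number of solutions}

Let $\KK$ be the field of meromorphic functions on $\C^N$, let $\KK_0$ be the subfield fixed by all $\Gamma_i$, and let $\FF$ be the field of rational functions on $\EE^N$. The meromorphic solutions of \eqref{sys} form a vector space $\Sol(E)$ over $\KK_0$. For $\mu\in\Z^N$, the exponential $e_\mu=\exp(2\pi\ii\,\mu\cdot\lambda/\gamma)$ belongs to $\KK_0$.

\begin{prop}\label{per}
{\rm(i)} An element of $\KK_0$ whose poles lie over a proper closed subvariety of $\EE^N$ is entire. In particular $\FF\cap\KK_0=\C$.

{\rm(ii)} Let $U\subset\KK_0$ be a complex vector space of finite dimension, stable under translations by $\Omega^N$. Then every element of $U$ is a finite linear combination of the $e_\mu$.
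\end{prop}

\begin{proof}
The set of poles is invariant under $\gamma\Z^N$, and every orbit of this group is Zariski dense in $\EE^N$ by \eqref{gen}. This gives (i). In (ii), the poles of the elements of $U$ form an $\Omega^N$-invariant hypersurface, so these elements are entire by (i). The cocompact lattice $\Omega^N$ acts on $U$ by constant matrices, so they are of exponential type. A $\gamma\Z^N$-periodic entire function of exponential type has a finite Fourier series.
\end{proof}

Put $\Delta=\prod_{i<j}\theta(\lambda_{ij})^\ell$. The operators $\hat M_n=\Delta^{-1}M_n\Delta$ have elliptic coefficients, that is, they belong to the ring $\DD=\bigoplus_{\mu\in\Z^N}\FF\,\Gamma^\mu$. The next proposition adapts the descent basis of \cite{GS}.

\begin{prop}\label{rank}
There is a set $\Pi\subset\Z^N$ with $N!$ elements such that
\[
\DD=\sum_{\mu\in\Pi}\FF\,\Gamma^\mu\,\C[\hat M_1,\dots,\hat M_{N-1},\hat M_N^{\pm1}].
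\]
Hence $\dim_{\KK_0}\Sol(E)\le N!$, and $N!$ solutions $\psi_a$ are independent over $\KK_0$ if and only if $\det(\Gamma^\mu\psi_a)_{\mu\in\Pi,\,a}\ne0$.
\end{prop}

\begin{proof}
For $\mu\in\Z^N$ put $y_i=\mu_i-i/N$ and $h(\mu)=\sum_{i<j}(y_i-y_j)^2\in N^{-2}\Z_{\ge0}$. Arrange the $y_i$ in decreasing order; the gaps between them are not integers. If all gaps are less than $1$, then $\mu$ is determined modulo $\Z\omega$ by the ordering. Let $\Pi$ be a set of representatives of these $N!$ classes, and note that $\Gamma^\omega=\hat M_N$.

Suppose that the gap after the $n$ largest $y_i$ exceeds $1$. Let $I$ be the set of their indices and put $\nu=\mu-\omega_I$. Then $h(\nu)<h(\mu)$. The set $I$ still indexes the $n$ largest $y_i$ for $\nu$, so $h(\nu+\omega_J)<h(\mu)$ for all $J\ne I$ with $|J|=n$. Expanding $\Gamma^\nu\hat M_n$ expresses $\Gamma^\mu$ through $\Gamma^\nu\hat M_n$ and these $\Gamma^{\nu+\omega_J}$. The first claim follows by induction on $h$.

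The rest follows from Casorati's criterion: functions $\psi_a$ are independent over $\KK_0$ if and only if the sequences $(\Gamma^\mu\psi_a)_{\mu\in\Z^N}$ are independent over $\KK$.
\end{proof}

\subsection{Bloch functions}

A meromorphic function $\psi$ is a \emph{Bloch function} if
\[
(\psi/\Delta)(\lambda+\nu)=m(\nu)\,(\psi/\Delta)(\lambda),\qquad\nu\in\Omega^N,
\]
for some character $m$, called its multiplier. Every character is the multiplier of a product $\prod_i\phi_{c_i,a_i}(\lambda_i)$, where $\phi_{c,a}(z)=\e^{cz}\theta(z-a)/\theta(z)$. Explicitly, $m(\omega_i)=\e^{c_i}$ and $m(\tau\omega_i)=\e^{c_i\tau+2\pi\ii a_i}$.

Multiplication by $e_\mu$ commutes with the $M_n$, so we identify multipliers which differ by that of some $e_\mu$. The classes are the points $\chi=(\chi_1,\dots,\chi_N)$ of $\Sigma^N$, where, with $\kappa=\e^{-\gamma c}$,
\[
\Sigma=(\C^*\times\C)\big/\big\{(\kappa,a)\sim(\kappa,a+1)\sim(\e^{2\pi\ii\gamma}\kappa,a+\tau)\big\}.
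\]
This is a $\C^*$-bundle over $\EE$, hence an algebraic surface. The functions $\psi/\Delta$ of class $\chi$ are the rational sections over $\EE^N\times\{\chi\}$ of the pull-back $\mathcal P$ of the Poincar\'e bundle to $\EE^N\times\Sigma^N$. The ring $\DD$ acts algebraically on rational sections of $\mathcal P$, because $\phi_{c,a}(z-\gamma)/\phi_{c,a}(z)$ is a rational function on $\EE\times\Sigma$.

Let $\Theta(\chi)$ be the space of entire Bloch functions with a given multiplier in the class $\chi$. An entire function with constant multipliers is a multiple of an exponential. This applies to $y\mapsto\psi(\lambda+y\omega)$, so $\Theta(\chi)=0$ unless $\sum a_i\in\Omega$. Over the subvariety $\sum a_i\in\Omega$, the spaces $\Theta(\chi)$ are the spaces of sections of a family of ample line bundles on $\EE^N/\EE$. They therefore form an algebraic vector bundle $\Theta$.

\begin{prop}\label{nopole}
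Let $\psi$ be a Bloch eigenfunction of $M_1$ with poles only on hyperplanes $\lambda_{ij}\in\gamma\Z+\Omega$. Then $\psi$ is entire. Consequently every $M_n$ preserves the kernel of $M_1-E_1$ in $\Theta(\chi)$.
\end{prop}

\begin{proof}
The polar divisor has finitely many components in $\EE^N$. If it is not empty, choose $i,j$ and the largest $s\ge0$ such that $\psi$ has a pole along $\lambda_{ij}=s\gamma$. Along $\lambda_{ij}=(s+1)\gamma$ the coefficient $A_{\{i\}}$ is finite and nonzero. So $A_{\{i\}}\Gamma_i\psi$ is the only singular term of $M_1\psi-E_1\psi$ there, which is absurd. For the last claim, apply this to $M_n\psi$.
\end{proof}

\section{The Bethe vectors}\label{s3}

Put $d_n=(N-n)\ell$ and $t^{(0)}_k=(N\ell-k)\gamma$ for $k=1,\dots,N\ell$. The unknowns are $c_1,\dots,c_N$ and the $t^{(n)}_k$ with $1\le n<N$, $1\le k\le d_n$. We denote them collectively by $t$, and we set $\kappa_n=\e^{-\gamma c_n}$,
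\[
Q_n(z)=\prod_{k=1}^{d_n}\theta(z-t^{(n)}_k),\qquad
\Lambda_n(z)=\kappa_n\frac{Q_n(z+\gamma)\,Q_{n-1}(z-\gamma)}{Q_n(z)\,Q_{n-1}(z)},
\]
with $Q_N=1$. We call $t$ \emph{admissible} if, for $n\ge1$, none of the differences $t^{(n)}_k-t^{(n)}_j$ ($j\ne k$) and $t^{(n)}_k-t^{(n-1)}_j$ is congruent to $0$ or $\gamma$ modulo $\Omega$. A \emph{Bethe solution} is an admissible $t$ such that
\begin{equation}\label{BE}
\frac{Q_n(z+\gamma)}{Q_n(z-\gamma)}\,\frac{Q_{n-1}(z-\gamma)}{Q_{n-1}(z)}\,\frac{Q_{n+1}(z)}{Q_{n+1}(z+\gamma)}=-\frac{\kappa_{n+1}}{\kappa_n}\qquad\text{at } z=t^{(n)}_k
\end{equation}
for all $n\ge1$ and all $k$. These are the equations of \cite{Bi}. They say that $\Lambda_n+\Lambda_{n+1}$ is regular at the zeros of $Q_n$.

\subsection{The form of the Bethe vectors}

We write the vector of \cite{Bi} as a state sum. The entries of the $R$-matrix are $1$ and
\[
\alpha(z,x)=\frac{\theta(z)\theta(x+\gamma)}{\theta(z-\gamma)\theta(x)},\qquad
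\beta(z,x)=-\frac{\theta(z+x)\theta(\gamma)}{\theta(z-\gamma)\theta(x)} .
\]
Consider words $w_1w_2\cdots$ in the letters $1,\dots,N$, in which each position $p$ carries a complex label $u_p$. A \emph{move} at $p$ exchanges the labels $u_p$ and $u_{p+1}$. If the letters $a=w_p$ and $b=w_{p+1}$ are equal, the move has weight $1$. Otherwise it either keeps them in place, with weight $\beta(z,x)$, or exchanges them, with weight $\alpha(z,x)$. Here, before the move,
\[
z=u_{p+1}-u_p,\qquad x=\lambda_b-\lambda_a-\gamma(\#_b-\#_a),
\]
and $\#_j$ is the number of letters $j$ among $w_1,\dots,w_{p-1}$.

Let $W_n$ be the set of words in which each of $n+1,\dots,N$ occurs $\ell$ times and no other letter occurs. They are labelled by $t^{(n)}_1,\dots,t^{(n)}_{d_n}$. Given $w\in W_{n-1}$, append $d_n$ letters $n$ labelled $t^{(n)}_1,\dots,t^{(n)}_{d_n}$. Move these labels one after the other, starting with the first, to the left of all the labels of $w$. For $w'\in W_n$, let $Z_n(w,w')$ be the total weight of the sequences of moves which end with the word $w'n^{d_{n-1}}$. This is a matrix element of the product of creation operators $B_{w'_1}(n|t^{(n)}_1)\cdots B_{w'_{d_n}}(n|t^{(n)}_{d_n})$ of \cite{Bi}.\footnote{At each step the tensor factors are ordered as the induction in \cite[\S5]{Bi} produces them. If their numbering is reversed at alternate steps, as in \cite[\S6]{Bi}, the order of the creation operators has to be reversed with it.} Up to a nonzero constant, the component of the Bethe vector along $w^{(0)}=N^\ell\cdots2^\ell1^\ell$ is
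\begin{equation}\label{psi}
\psi_t(\lambda)=\e^{c\cdot\lambda}\,G(\lambda)\sum_{w^{(1)},\dots,w^{(N-1)}}\ \prod_{n=1}^{N-1}Z_n(w^{(n-1)},w^{(n)}),
\end{equation}
where $w^{(n)}\in W_n$ and $G=\prod_{i<j}\prod_{s=0}^{\ell-1}\theta(\lambda_{ij}+s\gamma)$. By \cite{FV97} the Bethe vector is a symmetric tensor, so all its components are equal.

\begin{known}[Billey \cite{Bi}]
If $t$ is a Bethe solution, then $M_1\psi_t=E_1\psi_t$, where the constant $E_1$ is given by $\sum_n\Lambda_n(z)=E_1\,\theta(z-\ell\gamma)/\theta(z)$.
\end{known}

The following point will be used throughout:
\[
\rho=(0,\ell\gamma,2\ell\gamma,\dots,(N-1)\ell\gamma).
\]
We also put $\sigma_n=\sum_kt^{(n)}_k$ and $\sigma_N=0$.

\begin{prop}\label{nonzero}
For every admissible $t$ we have $\psi_t(\rho)=\e^{c\cdot\rho}G(\rho)\ne0$. Moreover $\psi_t$ is a Bloch function, with parameters $c_i$ and
\begin{equation}\label{ai}
a_i=\sigma_{i-1}-\sigma_i-(i-1)\ell\gamma-\tfrac12N\ell(\ell-1)\gamma .
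\end{equation}
We denote its class by $\chi(t)$. If $t$ is a Bethe solution, $\psi_t$ is entire.
\end{prop}

\begin{proof}
Take $\lambda=\rho$ and consider a move in $Z_n$ involving two letters $j<j'$. The letter $j'>n$ occurs $\ell$ times in the word, so $\#_{j'}\le\ell-1$. Thus $\pm x=((j'-j)\ell-\#_{j'}+\#_j)\gamma$ is a positive multiple of $\gamma$, and all weights are regular at $\rho$. In the decreasing word $N^\ell\cdots(n+1)^\ell n^{d_{n-1}}$, distinct neighbours give $x=-\gamma$. Now $\alpha(z,-\gamma)=0$ and $\beta(z,-\gamma)=1$. So the only nonzero contribution to the sum \eqref{psi} is the one in which no letters are exchanged, and it equals $1$. Also $G(\rho)\ne0$ by \eqref{gen}.

The weights are $1$-periodic in each $\lambda_i$. Fix $i$, and for a labelled word put $\Phi=\sum_{p:\,w_p=i}(u_p+p\gamma)$. We have $\alpha(z,x+\tau)=\e^{-2\pi\ii\gamma}\alpha(z,x)$ and $\beta(z,x+\tau)=\e^{-2\pi\ii z}\beta(z,x)$. Hence $\lambda_i\mapsto\lambda_i+\tau$ multiplies the weight of a move by $\exp2\pi\ii(\Phi_{\rm after}-\Phi_{\rm before})$. In $Z_n(w,w')$ the total change of $\Phi$ is $\Phi(w')-\Phi(w)$ for $n<i$, and $0$ for $n>i$. For $n=i$ it is
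\[
\sigma_{i-1}-\sigma_i+\gamma\sum_{p=d_i+1}^{d_{i-1}}p-\Phi(w).
\]
(For $i=N$ this expression vanishes, in agreement with the absence of $Z_N$.) The sum over $n$ telescopes, and $\Phi(w^{(0)})=N\ell^2\gamma$. The factor $G/\Delta$ contributes $\frac12\ell(\ell-1)(2i-1-N)\gamma$, and the total is \eqref{ai}. The last claim follows from Billey's theorem and Proposition~\ref{nopole}.
\end{proof}

\subsection{The existence of solutions}

\begin{prop}\label{exist}
If all the ratios $\kappa_n/\kappa_{n+1}$ are small enough, there is a Bethe solution whose roots depend holomorphically on them. As these ratios tend to $0$, we have $t^{(n)}_k\to(k-1)\gamma$ for $n\ge1$.
\end{prop}

\begin{proof}
Put $t^{(n)}_k=(k-1)\gamma+u^n_k$ for $n\ge1$. The zeros of $Q_0$ are of the same form, with $u^0_k=0$. For small $u$, the left side of \eqref{BE} is an invertible holomorphic function times
\begin{equation}\label{small}
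\frac{u^n_k-u^n_{k+1}}{u^n_k-u^n_{k-1}}\cdot\frac{u^n_k-u^{n-1}_{k-1}}{u^n_k-u^{n-1}_k}\cdot\frac{u^n_k-u^{n+1}_k}{u^n_k-u^{n+1}_{k+1}},
\end{equation}
where differences containing a nonexistent variable are omitted. Introduce new small variables $v^n_k$ by
\[
u^n_k=\prod_{n'\ge n}\ \prod_{k'=k}^{d_{n'}}v^{n'}_{k'}\qquad(n\ge1),
\]
so that $u^n_k=1$ for $k>d_n$. In each difference in \eqref{small}, the term with the smaller indices is either zero or a nonconstant monomial in $v$ times the other term. So, up to a function invertible at $v=0$, \eqref{small} equals
\[
\frac{u^n_{k+1}\,u^{n+1}_k}{u^n_k\,u^{n+1}_{k+1}}=\frac1{v^n_k}.
\]
The Bethe equations therefore read $v^n_k\,U^n_k(v)=\kappa_n/\kappa_{n+1}$, with $U^n_k$ holomorphic and $U^n_k(0)\ne0$. The inverse function theorem gives a solution, and all its $v^n_k$ are nonzero. Hence no difference in \eqref{small} vanishes, and the solution is admissible.
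\end{proof}

\section{The restriction to strings}\label{s4}

We begin with the quasi-invariance conditions which are familiar from \cite{Ch,CEO}. Let $s_{ij}$ be the transposition of $\lambda_i$ and $\lambda_j$.

\begin{prop}\label{quasi}
An entire eigenfunction $\psi$ of $M_1$ satisfies $\psi(\lambda)=\psi(s_{ij}\lambda)$ on the hyperplanes $H_s=\{\lambda_{ij}=s\gamma\}$, for all integers $s$ with $|s|\le\ell$.
\end{prop}

\begin{proof}
The function $f=\psi-\psi\circ s_{ij}$ is an odd eigenfunction, so it vanishes on $H_0$. The residue of the equation along $H_0$ gives $\Gamma_if=\Gamma_jf$ there, whereas oddness gives $\Gamma_if=-\Gamma_jf$. So $f=0$ on $H_1$. If $f=0$ on $H_{s-1}$ and $H_s$, with $1\le s<\ell$, the equation on $H_s$ reduces to $A_{\{j\}}\Gamma_jf=0$. As $A_{\{j\}}\not\equiv0$ on $H_s$, we get $f=0$ on $H_{s+1}$. Negative $s$ follow by oddness.
\end{proof}

We say that $k$ coordinates of $\lambda$ form a \emph{string} if they are $y,y+\ell\gamma,\dots,y+(k-1)\ell\gamma$ in some order. By Proposition~\ref{quasi}, the value of $\psi$ does not depend on this order.

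Let $\psi$ be an entire solution of \eqref{sys}, and let $1\le k<N$. Write $[x]=\theta(x\gamma)$ and consider the points
\[
\lambda=\big(y+(k-1)\ell\gamma,\ \dots,\ y+\ell\gamma,\ y,\ y+x\gamma,\ u\big),\qquad u\in\C^{N-k-1}.
\]
For $0\le r\le k$ let $h_r(x)$ be the value of $\Gamma_1\cdots\Gamma_r\psi$ at this point. It is an entire function of $(x,y,u)$. We put $h_{-1}=h_{k+1}=0$.

At these points $A_I=0$ unless $I\cap\{1,\dots,k\}$ is an initial segment $\{1,\dots,r\}$. The factors of $A_I$ internal to the string then give a nonzero constant $b_r$, with $b_0=1$. The factors between the string and $\lambda_{k+1}$ telescope. Thus \eqref{sys} becomes
\begin{equation}\label{restr}
E_nh_0(x)=\sum_{J\subset\{k+2,\dots,N\}}F_{n-|J|,J}(x),
\end{equation}
where $F_{r,J}=0$ unless $0\le r\le k+1$, and
\[
F_{r,J}=\frac{U_{r,J}\,\Gamma_Jf_r+U'_{r,J}\,\Gamma_Jg_r}{[x-(k-r)\ell]},\qquad
\begin{aligned}
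f_r&=b_{r-1}[x+\ell]\,h_{r-1}(x-1),\\
g_r&=b_r[x-k\ell]\,h_r(x).
\end{aligned}
\]
The two terms correspond to $I=\{1,\dots,r-1,k+1\}\cup J$ and $I=\{1,\dots,r\}\cup J$. The functions $U_{r,J}$ and $U'_{r,J}$ collect the factors which involve $u$. For each fixed $x$ they are regular and nonzero at generic $(y,u)$. For $1\le r\le k$ they coincide at $x=(k-r)\ell$, because there $\lambda_r=\lambda_{k+1}$.

\begin{prop}\label{key}
A nonzero entire Bloch solution of \eqref{sys} does not vanish at $\rho$. In particular, the solutions of \eqref{sys} in $\Theta(\chi)$ form a space of dimension at most one.
\end{prop}

\begin{proof}
Suppose that $\psi(\rho)=0$. As $\psi(\rho+y\omega)$ is an exponential in $y$ times $\psi(\rho)$, the function $\psi$ vanishes on strings of length $N$. We show that if it vanishes whenever $k+1$ coordinates form a string, then it vanishes whenever $k$ coordinates do. For $k=1$ this says that $\psi=0$.

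Below, vanishing at $x_0$ means vanishing identically in $(y,u)$. We claim the following, for an integer $x_0\ge1$:
\begin{center}
if $h_0$ and all $g_r$ vanish at $x_0$, then all $h_r$ vanish at $x_0-1$.
\end{center}
To see this, we prove by induction on $r=0,\dots,k+1$ that $f_r$ vanishes at $x_0$, and that all $F_{r,J}$ are regular and vanish there. For $r=0$ we have $f_0=0$ and $F_{0,J}=U'_{0,J}\Gamma_Jh_0$. For $r\ge1$, equation \eqref{restr} with $n=r$ and the induction hypothesis show that $F_{r,\emptyset}$ is regular and vanishes at $x_0$. So its numerator vanishes, and hence so does $f_r$. If $x_0\ne(k-r)\ell$, all $F_{r,J}$ then vanish at $x_0$. If $x_0=(k-r)\ell$, the numerator of $F_{r,\emptyset}$ has a double zero. Since $U=U'$ at $x_0$, this means that $f_r+g_r$ has a double zero. For the same reason the numerator of every $F_{r,J}$ then has a double zero. This completes the induction, and the claim follows because $[x_0+\ell]\ne0$.

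The hypothesis of the claim holds at $x_0=k\ell$, where the first $k+1$ coordinates form a string. Therefore $h_0$ vanishes at $x=k\ell,k\ell-1,\dots,0$. By symmetry, any of the last $N-k$ coordinates can play the role of $\lambda_{k+1}$. Fix generic values of these coordinates, and regard $\psi$ as a function of the position $y$ of the string. It is a theta function of degree $k(N-k)\ell$, and it has $(N-k)(k\ell+1)$ zeros which are distinct modulo $\Omega$. So it is zero.
\end{proof}

For $k=N-1$ the equations \eqref{restr} reduce to a single one. Put $Tf(z)=f(z-\gamma)$ and
\[
\LL_E=\sum_{n=0}^N(-1)^nE_n\,T^n\circ\frac{\theta(z-n\ell\gamma)}{\theta(z)} .
\]
This operator is of the same form as the Wronski relation of \cite{NS}. In the trigonometric case, equations of this type appear in the separation of variables \cite{KS}.

\begin{prop}\label{scalar}
Let $\psi$ be a nonzero entire Bloch solution of \eqref{sys}, and fix $i$. Evaluate $\psi$ at $\lambda_i=(N-1)\ell\gamma-z$, the other coordinates being $0,\ell\gamma,\dots,(N-2)\ell\gamma$, and divide by $Q_0(z-\gamma)$. The resulting function $Y(z)$ is nonzero, and $\LL_EY=0$.
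\end{prop}

\begin{proof}
By symmetry we may take $i=N$. Put $k=N-1$, $y=0$, $C(x)=\prod_{s=-k\ell}^{\ell}[x+s]$ and $\tilde g_n=g_n/C$. Then $f_n(x)/C(x)=\tilde g_{n-1}(x-1)$, and \eqref{restr} reads
\[
E_n\,[x-(k-n)\ell]\,\frac{h_0(x)}{C(x)}=\tilde g_{n-1}(x-1)+\tilde g_n(x),\qquad n=0,\dots,N,
\]
with $\tilde g_{-1}=\tilde g_N=0$. Replace $x$ by $x+n$ and take the alternating sum; the right side cancels. With $z=(k\ell-x)\gamma$ we have $C(x)=\pm\theta(z)Q_0(z-\gamma)$, and the result is $\LL_EY=0$. Finally $Y(0)\ne0$ by Propositions~\ref{quasi} and~\ref{key}.
\end{proof}

\section{The spectral variety}\label{s5}

Let $X\subset\Sigma^N\times\BB$ be the set of pairs $p=(\chi,E)$ such that $\Theta(\chi)$ contains a nonzero solution of \eqref{sys}. It is the locus where an algebraic map of vector bundles, given by the $M_n-E_n$, fails to be injective. So it is closed, and we give it the reduced structure. The group $S_N$ acts on $X$ by permuting the $\chi_i$. Let $\varpi:X\to\BB$ be the projection.

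By Proposition~\ref{key} the kernel of the bundle map has dimension one at every point of $X$. Hence it is a line bundle, trivialized by the value at $\rho$. We obtain a family of solutions $\psi_p$ with $\psi_p(\rho)=1$, which is regular in $p\in X$. As a function of $\lambda$, $\psi_p$ is determined once a multiplier in the class $\chi$ is chosen. Another choice multiplies it by some $e_\mu$; note that $e_\mu(\rho)=1$.

\begin{prop}\label{proper}
The map $\varpi$ is proper.
\end{prop}

\begin{proof}
Take a sequence in $X$ along which $E$ converges in $\BB$. Represent $\chi$ by parameters $(c,a)$ with $a$ bounded. After passing to a subsequence, $a$ converges, each $\kappa_i$ converges in $\C\cup\{\infty\}$, and suitable multiples $\tilde\psi$ of $\e^{-c\cdot\lambda}\psi_p$ converge in the bundle $\Theta$ to a nonzero function $\tilde\psi_\infty$. With $\kappa_I=\prod_{i\in I}\kappa_i$ we have
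\[
\sum_{|J|=n}\kappa_JA_J\Gamma_J\tilde\psi=E_n\tilde\psi .
\]
Suppose that $I=\{i:\kappa_i\to\infty\}$ is not empty. Dividing the equation with $n=|I|$ by $\kappa_I$ gives $A_I\Gamma_I\tilde\psi_\infty=0$ in the limit, which is false. So the $\kappa_i$ are bounded. The equation with $n=N$ then shows that none of them tends to $0$. Thus $\chi$ converges, and $X$ is closed.
\end{proof}

Let $Z$ be a finite subscheme of the fibre $\varpi^{-1}(E)$, with algebra of functions $R$. Choose a multiplier for each point of $Z$. Restricting $\psi_p$ to $Z$ gives an entire $R$-valued solution $\Psi$ of \eqref{sys}. Every linear form $\xi\in R^*$ then gives an entire scalar solution $\psi_\xi=\xi(\Psi)$. It is a linear combination of the functions $\psi_p$, $p\in Z$, and of their derivatives with respect to $p$.

\begin{prop}\label{indep}
The map $\KK_0\otimes R^*\to\Sol(E)$, $u\otimes\xi\mapsto u\psi_\xi$, is injective.
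\end{prop}

\begin{proof}
The multiplier $m(\nu)$ of $\Psi$ takes values in $R$. Its values span $R$, because the chosen multipliers embed $Z$ in the torus of characters of $\Omega^N$. As $\Psi(\rho)=1$, the value $\Psi(\rho+\nu)$ is a nonzero multiple of $m(\nu)$. Hence $\xi\mapsto\psi_\xi$ is injective over $\C$.

Choose a basis $\xi_1,\xi_2,\dots$ of $R^*$ in which $R$ acts by triangular matrices, and put $\varphi_j=\psi_{\xi_j}/\Delta$. Translation by $\nu\in\Omega^N$ acts on $\varphi_1,\varphi_2,\dots$ by a constant invertible triangular matrix. Suppose that $\varphi_j=\sum_{i<j}u_i\varphi_i$ with $u_i\in\KK_0$ and $j$ minimal. Translate this relation and compare the coefficients of the independent functions $\varphi_1,\dots,\varphi_{j-1}$. We find that the span of $1,u_1,\dots,u_{j-1}$ is stable under $\Omega^N$. By Proposition~\ref{per} the relation takes the form
\[
\sum_{\mu}\sum_{p\in Z}e_\mu\,\psi_{\xi(\mu,p)}=0,
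\]
a finite sum in which $\xi(\mu,p)$ is supported at $p$ and some $\xi(\mu,p)$ is nonzero. After division by $\Delta$, the terms are generalized eigenvectors of $\Omega^N$. Their characters are pairwise distinct, since the points of $Z$ have distinct classes $\chi$. So every term vanishes, which contradicts injectivity over $\C$.
\end{proof}

Let $X^\circ\subset X$ be the open subset where $\chi_1,\dots,\chi_N$ are pairwise distinct, and put $\BB^\circ=\varpi(X^\circ)$.

\begin{thm}\label{T1}
{\rm(i)} The map $\varpi$ is finite and flat of degree $N!$. The set $\BB^\circ$ is Zariski open and dense, and each fibre over it is a free orbit of $S_N$.

{\rm(ii)} Let $E\in\BB$ be arbitrary, and let $R_E$ be the algebra of functions on the scheme $\varpi^{-1}(E)$. If $\xi$ runs over a basis of $R_E^*$, the $N!$ functions $\psi_\xi$ form a basis of $\Sol(E)$ over $\KK_0$. A solution is entire if and only if its coefficients in this basis are entire.

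{\rm(iii)} Every Bloch solution of \eqref{sys} is entire, and is a constant multiple of some $e_\mu\psi_p$ with $p\in\varpi^{-1}(E)$.
\end{thm}

\begin{proof}
By Propositions~\ref{rank} and~\ref{indep}, a finite subscheme of a fibre has length at most $N!$. So the fibres are finite, of length at most $N!$, and $\varpi$ is finite by Proposition~\ref{proper}.

Let $t$ be one of the solutions of Proposition~\ref{exist}. By Proposition~\ref{nonzero}, $\psi_t$ is a nonzero eigenfunction of $M_1$ in $\Theta(\chi(t))$. By Proposition~\ref{nopole} the commuting operators $M_n$ act on the corresponding eigenspace, so they have a joint eigenvector in it. Hence $\chi(t)$ lies in the projection of $X$ to $\Sigma^N$. The $\kappa_i$ are free parameters and the $a_i$ stay bounded. So these points $\chi(t)$ fill an $N$-dimensional submanifold, and their components are distinct when the ratios $\kappa_n/\kappa_{n+1}$ are small. Thus $\dim X^\circ\ge N$, and $\BB^\circ$ is Zariski dense.

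A fibre over $\BB^\circ$ contains a free orbit of $S_N$, so it equals this orbit. Therefore $\BB^\circ$ is the complement of the closed set $\varpi(X\setminus X^\circ)$. By semicontinuity every fibre has length at least $N!$, hence exactly $N!$. As $\BB$ is reduced, $\varpi$ is flat. This proves (i), and also the first claim of (ii).

The determinant $\det(\Gamma^\mu\psi_\xi)$ of Proposition~\ref{rank} is a nonzero entire function, and its zero set is invariant under $\Omega^N$. Let $\psi$ be a solution whose poles lie over a proper closed subvariety of $\EE^N$. By Cramer's rule its coefficients have the same property. So they are entire by Proposition~\ref{per}, and $\psi$ is entire. This applies to entire solutions and to Bloch solutions, and it gives the rest of (ii) and (iii).
\end{proof}

\begin{thm}\label{T2}
For each $f\in\C[X]$ there is a unique $L_f\in\DD$ such that $L_f(\psi_p/\Delta)=f(p)\,\psi_p/\Delta$ for all $p\in X$. The map $f\mapsto L_f$ is an isomorphism from $\C[X]$ onto the centralizer of $\hat M_1,\dots,\hat M_N$ in $\DD$. All joint eigenspaces of the $L_f$ have dimension one over $\KK_0$, so the model is algebraically integrable. The variety $X$ is irreducible.
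\end{thm}

\begin{proof}
Let $V$ be the space of sections of $\mathcal P$ over $\operatorname{Spec}\FF\times X$. It is an invertible module over $\FF\otimes\C[X]$. By Theorem~\ref{T1} it is therefore projective of rank $N!$ over $\FF\otimes\C[\BB]$. The ring $\DD$ acts on $V$ and commutes with $\C[X]$. The family $\psi_p/\Delta$ is an element $\varphi\in V$. The map
\begin{equation}\label{iso}
\DD\to V,\qquad L\mapsto L\varphi,
\end{equation}
is linear over $\FF\otimes\C[\BB]$, if $E_n$ acts on $\DD$ by right multiplication by $\hat M_n$.

The annihilator of its cokernel is an ideal stable under the $\Gamma_i$. Since $\FF\cap\KK_0=\C$, such an ideal is generated by elements of $\C[\BB]$. If the cokernel were nonzero, it would thus have a nonzero fibre at some $E\in\BB$. But the fibre of $V$ at $E$ has dimension $N!$ over $\FF$, and the elements $\Gamma^\mu\varphi$, $\mu\in\Pi$, are independent in it by Theorem~\ref{T1}(ii) and Proposition~\ref{rank}. So \eqref{iso} is onto. As $\DD$ has $N!$ generators, \eqref{iso} is an isomorphism.

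Define $L_f$ by $L_f\varphi=f\varphi$. This is an injective ring homomorphism $\C[X]\to\DD$ which sends $E_n$ to $\hat M_n$. The ring $\DD$ has no zero divisors, so $X$ is irreducible. The quotient of $\DD$ by the left ideal generated by the $L_f-f(p)$ is the fibre of $V$ at $p$, which has dimension one over $\FF$. This gives the claim on eigenspaces.

Finally let $L\in\DD$ commute with the $\hat M_n$. By Theorem~\ref{T1}(iii) and Proposition~\ref{key}, each $\psi_p/\Delta$ is an eigenfunction of $L$. Hence $L$ commutes with all $L_f$. So $L'\varphi\mapsto L'L\varphi$ is an endomorphism of the invertible module $V$, that is, multiplication by some $g\in\FF\otimes\C[X]$. It commutes with the $\Gamma_i$, so $g\in\C[X]$ and $L=L_g$.
\end{proof}

\section{The completeness of the Bethe equations}\label{s6}

We now read the Bethe solutions as factorizations of $\LL_E$. For spin chains this point of view is well known, see for instance \cite{MV}.

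\begin{prop}\label{factor}
If $t$ is a Bethe solution, the quantities
\begin{equation}\label{En}
E_n(t)=\frac{\theta(z)}{\theta(z-n\ell\gamma)}\sum_{i_1<\dots<i_n}\Lambda_{i_1}(z)\,\Lambda_{i_2}(z+\gamma)\cdots\Lambda_{i_n}(z+(n-1)\gamma)
\end{equation}
do not depend on $z$. We have $E_N(t)=\kappa_1\cdots\kappa_N$ and
\begin{equation}\label{fact}
\LL_{E(t)}=(1-T\Lambda_N)\cdots(1-T\Lambda_1).
\end{equation}
\end{prop}

\begin{proof}
Let $f^j_n(z)$ be the sum in \eqref{En} restricted to $i_1\ge j$, with $f_0^j=1$ and $f^j_n=0$ for $n<0$. We show by descending induction on $j$ that $Q_{j-1}f^j_n$ is entire. This is clear for $j=N+1$ and $j=N$. We have
\[
f^j_n(z)=f^{j+1}_n(z)+\Lambda_j(z)f^{j+1}_{n-1}(z+\gamma),
\]
and the factor $Q_j(z+\gamma)$ of $\Lambda_j$ cancels the poles of $f^{j+1}_{n-1}(z+\gamma)$. So $Q_{j-1}Q_jf^j_n$ is entire. Next,
\begin{align*}
f^j_n(z)={}&f^{j+2}_n(z)+(\Lambda_j+\Lambda_{j+1})(z)\,f^{j+2}_{n-1}(z+\gamma)\\
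&+\kappa_j\kappa_{j+1}\frac{Q_{j-1}(z-\gamma)\,Q_{j+1}(z+2\gamma)}{Q_{j-1}(z)\,Q_{j+1}(z+\gamma)}\,f^{j+2}_{n-2}(z+2\gamma).
\end{align*}
At a zero of $Q_j$, none of $Q_{j-1}(z)$, $Q_{j+1}(z)$, $Q_{j+1}(z+\gamma)$ vanishes, by admissibility. So all three terms are regular there, by \eqref{BE} and the induction hypothesis.

For $j=1$, $Q_0$ enters only through $Q_0(z-\gamma)/Q_0(z)=\theta(z-N\ell\gamma)/\theta(z)$. Hence $\theta(z)f^1_n(z)$ is entire. Each $\Lambda_i$ has the multipliers $1$ and $\e^{2\pi\ii\ell\gamma}$, so this function has the quasi-periodicity of $\theta(z-n\ell\gamma)$ and is proportional to it. For $n=N$ the product in \eqref{En} telescopes. Expanding the right side of \eqref{fact} gives $\sum_n(-1)^nT^n\circ f^1_n$.
\end{proof}

We call two Bethe solutions \emph{equivalent} if they give the same functions $\Lambda_1,\dots,\Lambda_N$. By \eqref{gen} these functions determine the zeros of each $Q_n$. So equivalent solutions differ only by permutations of the roots of each $Q_n$, by translations of the roots by $\Omega$ with the compensating change of $c$, and by adding multiples of $2\pi\ii/\gamma$ to the $c_i$. The pair
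\[
p(t)=(\chi(t),E(t))\in\Sigma^N\times\BB
\]
depends only on the class of $t$. We call $t$ \emph{regular} if $\chi_1(t),\dots,\chi_N(t)$ are pairwise distinct.

\begin{prop}\label{JH}
{\rm(i)} A Bethe solution with $E(t)\in\BB^\circ$ is regular, and $p(t)\in X$.

{\rm(ii)} A regular solution is determined up to equivalence by $p(t)$. There are at most $N!$ classes of regular solutions with given $E(t)$.
\end{prop}

\begin{proof}
Let $\AAA$ be the ring of finite sums $\sum_{n\in\Z}T^n\circ f_n$, where $f_n$ is meromorphic and has the multipliers of $\theta(z-n\ell\gamma)/\theta(z)$. It is a skew Laurent polynomial ring over the field of elliptic functions, and it contains $\LL_E$ and the $1-T\Lambda_i$. For $\eta\in\Sigma$ represented by $(c,a)$, let $V_\eta$ be the space of meromorphic functions with the quasi-periodicity of
\[
\phi_{c,a}(-z)\prod_{j=1}^{N-1}\theta(z-j\ell\gamma)^\ell\Big/Q_0(z-\gamma).
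\]
It is an $\AAA$-module of dimension one over the elliptic functions, hence a simple module. An isomorphism between two such modules is multiplication by a $\gamma$-periodic function with constant multipliers. By Proposition~\ref{per} in one variable, $V_\eta\simeq V_{\eta'}$ if and only if $\eta=\eta'$.

The function $\e^{-c_iz}Q_i(z)/Q_{i-1}(z-\gamma)$ is annihilated by $1-T\Lambda_i$. Comparing the sums of zeros and poles, and using \eqref{ai}, we see that it belongs to $V_{\chi_i(t)}$. So \eqref{fact} gives a composition series of $\AAA/\AAA\LL_{E(t)}$ with successive factors $V_{\chi_1(t)},\dots,V_{\chi_N(t)}$.

On the other hand, let $(\chi,E)\in X^\circ$. The function $Y$ of Proposition~\ref{scalar} lies in $V_{\chi_i}$, so $V_{\chi_i}$ is a quotient of $\AAA/\AAA\LL_E$ for each $i$. If $E=E(t)$, the Jordan--H\"older theorem shows that $\chi(t)$ is a permutation of $\chi$. This proves (i).

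In a module with pairwise nonisomorphic composition factors, a submodule is determined by its set of factors. So, for regular $t$, the ordering of the factors determines the left ideals $\AAA(1-T\Lambda_i)\cdots(1-T\Lambda_1)$. Each of them has a unique generator which is a polynomial in $T$ with constant term $1$. This determines the $\Lambda_i$ and proves (ii).
\end{proof}

\begin{prop}\label{simple}
For $(\chi,E)$ in a dense Zariski open subset of $X$, the kernel of $M_1-E_1$ in $\Theta(\chi)$ has dimension one.
\end{prop}

\begin{proof}
By semicontinuity and irreducibility, one such point is enough. In the proof of Theorem~\ref{T1} we found points of $X$ with $\chi=\chi(t)$, where $t$ is as in Proposition~\ref{exist}. Let all $\kappa_n/\kappa_{n+1}$ tend to $0$, and suppose that the kernel always has dimension at least two. Then it contains some $\psi\ne0$ with $\psi(\rho)=0$. Along a subsequence, suitable multiples $\tilde\psi$ of $\e^{-c\cdot\lambda}\psi$ converge to an entire Bloch function $\tilde\psi_\infty\ne0$, with $\tilde\psi_\infty(\rho)=0$.

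For $i<j$ and $1\le s\le\ell$, Proposition~\ref{quasi} gives $\tilde\psi(\lambda)=(\kappa_i/\kappa_j)^s\tilde\psi(s_{ij}\lambda)$ on $\lambda_{ij}=s\gamma$. So $\tilde\psi_\infty$ is divisible by $\prod_{i<j}\prod_{s=1}^\ell\theta(\lambda_{ij}-s\gamma)$. The quotient is entire and has constant multipliers, so it is a nonzero multiple of an exponential. Hence $\tilde\psi_\infty(\rho)\ne0$, a contradiction.
\end{proof}

We can now state the completeness of the Bethe ansatz.

\begin{thm}\label{T3}
Let $N\ge2$, $\ell\ge1$ and $\tau$ be arbitrary, and let $\gamma$ satisfy \eqref{gen}.

{\rm(i)} For every regular Bethe solution $t$, the Bethe vector $\psi_t$ is a nonzero joint eigenfunction of $M_1,\dots,M_N$, with the eigenvalues \eqref{En}.

{\rm(ii)} The map $t\mapsto p(t)$ is an injection from the set $\ZZ$ of classes of regular solutions into $X$. Its image contains a dense Zariski open subset.

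{\rm(iii)} For $E$ outside a proper algebraic subset of $\BB$, there are exactly $N!$ classes of Bethe solutions with $E(t)=E$. Their Bethe vectors form a basis of $\Sol(E)$ over $\KK_0$.

{\rm(iv)} For every $E\in\BB$, each nonzero Bloch solution of \eqref{sys} is, up to a constant, a locally uniform limit of normalized Bethe vectors $\psi_t/\psi_t(\rho)$. These limits and their derivatives $\psi_\xi$ span $\Sol(E)$ over $\KK_0$.
\end{thm}

\begin{proof}
Up to equivalence, the admissible $t$ form an open subset of a $(\C^*)^N$-bundle over a product of symmetric powers of $\EE$. This is a smooth algebraic variety of dimension $N+\sum_{n\ge1}d_n$, on which the $\Lambda_n$ and $\chi(t)$ depend algebraically. The Bethe equations are locally $\sum_{n\ge1}d_n$ equations. So $\ZZ$ is an algebraic variety whose components all have dimension at least $N$. It is not empty, by Proposition~\ref{exist}.

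By Proposition~\ref{JH}(ii), the map $p$ is injective on $\ZZ$, and $t\mapsto E(t)$ has finite fibres. Hence each component of $\ZZ$ has dimension $N$ and dominates $\BB$. The solutions with $E(t)\in\BB^\circ$ are therefore dense in $\ZZ$. As $X$ is closed, Proposition~\ref{JH}(i) gives $p(\ZZ)\subset X$. Since $X$ is irreducible of dimension $N$, each component of $\ZZ$ dominates $X$, and the constructible set $p(\ZZ)$ contains a dense open subset $X'$. This proves (ii).

It also follows that $p(t)$ lies in the open set of Proposition~\ref{simple} for a dense set of $t\in\ZZ$. For these $t$, both $\psi_t$ and $\psi_{p(t)}$ belong to the kernel of $M_1-E_1(t)$ in $\Theta(\chi(t))$, so they are proportional. Thus $M_n\psi_t=E_n(t)\psi_t$ for these $t$, and by continuity for all regular $t$. Together with Proposition~\ref{nonzero}, this proves (i), and shows that $\psi_t/\psi_t(\rho)=\psi_{p(t)}$.

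For (iii), take $E$ in $\BB^\circ$ and outside the proper closed set $\varpi(X\setminus X')$. All Bethe solutions with $E(t)=E$ are regular, and their classes correspond bijectively to the $N!$ points of the fibre. Theorem~\ref{T1}(ii) now applies. Finally, $X'$ is dense in $X$ for the usual topology, $\psi_p$ is continuous in $p$, and any factor $e_\mu$ can be absorbed in $c$. So (iv) follows from Theorem~\ref{T1}.
\end{proof}

\begin{remark}
The derivatives in (iv) cannot be dispensed with. For $N\ge3$ the group $S_N$ is not a quotient of $\pi_1(\BB)=\Z$, so the connected covering $\varpi$ must ramify. Condition \eqref{gen} is also needed: if it fails, $\KK_0$ contains nonconstant elliptic functions, and Theorem~\ref{T1}(iii) is false. Two questions are not settled here. For a Bethe solution which is not regular, we only know that $\psi_t$ is a nonzero entire eigenfunction of $M_1$; such solutions are not needed for completeness. Also, completeness is meant throughout in the space of meromorphic solutions, as in \cite{FV96,FV98}, and we make no claim about bases in a Hilbert space.
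\end{remark}

\end{document}
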